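\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,float}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\title[The kissing number in 19 dimensions is at least 12332]%
{The kissing number in 19 dimensions\\ is at least 12332}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a kissing configuration of 12332 points in $\R^{19}$, which is 384 more than
the 11948 obtained by Ho. The constructions of Cohn--Li and Ho add sign vectors from a
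punctured Golay code to a fixed set of 10668 points, and we show that 11948 is the exact
limit of that method. We change the fixed set. Over the odd 16-dimensional kissing
configuration we place twelve layers of 512 points, one at each vertex of a
cuboctahedron, chosen according to a labelling of the vertices by cosets of a
Reed--Muller code. After 128 points are deleted from the resulting 10668-point
configuration, each of the fourteen faces of the cuboctahedron has room for 128 new
points. All coordinates are explicit, and the proof can be checked by hand.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A \emph{kissing configuration} in $\R^n$ is a set of unit vectors any two of which have
inner product at most $1/2$, and the \emph{kissing number} $k(n)$ is the maximum size of
such a set. It counts how many nonoverlapping balls can be tangent to one ball of the same
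radius. We refer to \cite{ConwaySloane} for background and to \cite{CohnTable} for a table
of bounds.

Leech \cite{Leech} proved $k(19)\ge10668$. Scaled to squared norm $8$, his configuration
consists of the 684 vectors of shape $(\pm2^2,0^{17})$ and 9984 vectors of shape
$(\pm1^8,0^{11})$. Cohn and Li \cite{CohnLi} observed that reversing the parity of the
number of minus signs in the second family opens holes in the directions
$((-1)^{c_1},\dots,(-1)^{c_{19}})$, where $c$ runs over a 5-punctured extended binary
Golay code. Any subcode of minimum distance $5$ gives holes that can be filled
simultaneously. They found a subcode of size 1024, and Ho \cite{Ho} found one of size
1280. Ho's bound $k(19)\ge11948$ is the best that we know of in the literature.

No larger subcode exists (Proposition~\ref{prop:limit}). By changing both the first 10668
points and the shape of the added vectors, we obtain the following.

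\begin{theorem}\label{thm:main}
There is a kissing configuration of $12332$ points in $\R^{19}$. Thus
\[
  k(19)\ge 12332.
\]
\end{theorem}

We write a vector of $\R^{19}=\R^{16}\oplus\R^3$ as $(x;w)$ and call $x$ its \emph{head}
and $w$ its \emph{tail}. The construction has four steps.
\begin{enumerate}
\item We index the 64 cosets of the Reed--Muller code $RM(1,4)$ in $RM(2,4)$ by even
subsets of $\{1,\dots,8\}$ modulo complementation. This splits $RM(2,4)$ into sixteen
codes of size 128 and minimum distance $6$.
\item We label each vertex of a cuboctahedron in $\R^3$ by a coset and a parity. Each
label determines 512 heads, and the labelling gives a configuration of 10668 points.
\item We delete 128 of these points, namely 32 over each of four square faces. The
corresponding points over the other two square faces are kept.
\item Over each of the fourteen faces we add 128 vectors whose heads take their signs
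from one of the sixteen codes. The total is $10668-128+14\cdot128=12332$.
\end{enumerate}

The parity argument that makes room for the added vectors is due to Cohn and Li. So is
the idea of building on the odd 16-dimensional configuration, which they use in
dimensions 17 and 18 \cite{CohnLi}. Using one set of heads with more than one tail, as we
do on opposite square faces, is a device from the constructions of Cohn, Jiao, Kumar and
Torquato in dimensions 25 to 31 \cite[\S7]{CJKT}.

Two further ingredients produce the gain. First, our labelling is irregular. It allows
each of the eight sets of vectors over the triangular faces to move away from the centre
of its face, towards the horizontal plane. Second, over the two horizontal square faces we
use heads whose entries have two different absolute values. Together these changes make
the fourteen sets compatible with one another and with the 64 points kept in step~(3).

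\section{The ambient Reed--Muller code}

Let $\Omega=\F_2^4$ index the coordinates of $\R^{16}$. We regard a binary word $c$ both
as a function of $(z_1,\dots,z_4)\in\Omega$ and as a subset of $\Omega$, and write $|c|$
for its weight. Let $R_1\subset R_2$ be the codes consisting of the polynomials of degree
at most $1$ and at most $2$. If $c\in R_2$ has quadratic part
$\sum_{i<j}\gamma_{ij}z_iz_j$, put
\[
  \Pf(c)\coloneqq\gamma_{12}\gamma_{34}+\gamma_{13}\gamma_{24}+\gamma_{14}\gamma_{23}
  \in\F_2 .
\]
We use the following standard facts \cite[Chapters 13 and 15]{MS}.
\begin{itemize}
\item The code $R_1$ consists of $\varnothing$, $\Omega$ and 30 words of weight $8$,
called \emph{octads}. The code $R_2$ equals $R_1^\perp$ and has minimum weight $4$.
\item If $\Pf(c)=1$, then $c+R_1$ consists of sixteen words of weight $6$, called
\emph{hexads}, and sixteen words of weight $10$. If $\Pf(c)=0$, then $|c|$ is divisible
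by $4$.
\end{itemize}

Let $E$ be the 6-dimensional binary space of even subsets of $\{1,\dots,8\}$, with each
set identified with its complement. The parities of $|X|/2$ and $|X\cap Y|$ are well
defined for $X,Y\in E$. We abbreviate $\{1,2,3,4\}$ to $1234$, and so on. Define a linear
map $\pi\colon R_2\to E$ by $\pi(R_1)=0$ and
\begin{equation}\label{eq:pi}
\begin{aligned}
 z_1z_2&\mapsto1234, &\qquad z_1z_3&\mapsto1256, &\qquad z_1z_4&\mapsto1357,\\
 z_3z_4&\mapsto3568, & z_2z_4&\mapsto2378, & z_2z_3&\mapsto2458.
\end{aligned}
\end{equation}
This is an explicit form of the classical correspondence behind $O_6^+(2)\cong S_8$.

\begin{lemma}\label{lem:pi}
The map $\pi$ is surjective with kernel $R_1$, and for $c,c'\in R_2$ we have
\[
  \Pf(c)\equiv\frac{|\pi(c)|}2,\qquad |c\cap c'|\equiv|\pi(c)\cap\pi(c')|\pmod2 .
\]
\end{lemma}

\begin{proof}
The six sets in \eqref{eq:pi} have size $4$, and two of them have odd intersection exactly
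when they stand in the same column. Their Gram matrix over $\F_2$ is therefore
nonsingular, so they form a basis of $E$. Repeated use of
\[
  \frac{|X+Y|}2=\frac{|X|}2+\frac{|Y|}2-|X\cap Y|
\]
gives the first congruence. Hence $|c|/2\equiv|\pi(c)|/2$ for all $c\in R_2$. Applying
this to $c$, $c'$ and $c+c'$ gives the second.
\end{proof}

In particular, each 2-element set $\lambda$ is the image of exactly sixteen hexads. We
call them the hexads of \emph{type} $\lambda$. For $A\subseteq\{1,\dots,5\}$ with
$|A|\le2$, define
\[
  N_A\coloneqq\bigl\{c\in R_2:\pi(c)=A\cup B\text{ in }E
  \text{ for some }B\subseteq\{6,7,8\}\bigr\},
\]
where necessarily $|B|\equiv|A|\pmod 2$.

\begin{proposition}\label{prop:codes}
The sixteen codes $N_A$ have the following properties.
\begin{enumerate}
\item Each has $128$ words, with pairwise distances at least $6$.
\item If $A\ne A'$, then every word of $N_A$ has distance at least $4$ from every word of
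$N_{A'}$.
\item If $c\in N_A$ and $y\in R_2$ has $\pi(y)=Y\subseteq\{1,\dots,5\}$, then
$|c\cap y|\equiv|A\cap Y|\pmod2$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are four choices of $B$, and any two differ in exactly two elements. Thus $N_A$ is a
union of four cosets of $R_1$. Distinct words in one coset have distance at least $8$.
Words in different cosets have a sum with $\Pf=1$ by Lemma~\ref{lem:pi}, so their distance
is at least $6$. This proves (1).

Two sets of size at most $2$ cannot be complementary in $\{1,\dots,5\}$. Hence $N_A$ and
$N_{A'}$ are disjoint subsets of $R_2$, which gives (2). Part (3) follows from the second
congruence in Lemma~\ref{lem:pi}.
\end{proof}

We shall also need the two words of weight $4$
\[
  P_+\coloneqq(z_2+z_3)(z_2+z_4),\qquad P_-\coloneqq z_1z_2 .
\]
By \eqref{eq:pi}, we have $\pi(P_+)=3568+2378+2458=4678$. Passing to the complement gives
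\begin{equation}\label{eq:planes}
  \pi(P_+)=1235,\qquad \pi(P_-)=1234 .
\end{equation}
If $P\in\{P_+,P_-\}$ and $d\in R_2$ is different from $P$, then $|d+P|\ge4$, or
equivalently
\begin{equation}\label{eq:half}
  |d\setminus P|\ge|d\cap P| .
\end{equation}

\section{The labelled cuboctahedron and the base configuration}

Call a list of vectors \emph{admissible} if every member has squared norm at least $72$
and any two members have inner product at most $36$. We allow squared norms above $72$ so
that some coordinates can be taken to be terminating decimals.

Let $U\subset\R^3$ be the set of twelve vectors of shape $(\pm1,\pm1,0)$, in any order of
the coordinates. These are the vertices of a cuboctahedron. Table~\ref{tab:labels} assigns
to each $u\in U$ a \emph{label}, consisting of a pair $\lambda(u)\subset\{1,\dots,5\}$ and
a parity $\varepsilon(u)\in\{0,1\}$.

\begin{table}[H]
\centering
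\renewcommand{\arraystretch}{1.2}
\caption{The labels. Both $ij$ and $\ov{ij}$ mean $\lambda(u)=\{i,j\}$. A bar means
$\varepsilon(u)=1$, and no bar means $\varepsilon(u)=0$.}
\label{tab:labels}
\begin{tabular}{@{}cc@{\qquad}cc@{\qquad}cc@{}}
\toprule
$u$ & label & $u$ & label & $u$ & label\\
\midrule
$(1,1,0)$   & $\ov{12}$ & $(1,0,1)$   & $13$      & $(0,1,1)$   & $15$\\
$(1,-1,0)$  & $34$      & $(1,0,-1)$  & $14$      & $(0,1,-1)$  & $\ov{13}$\\
$(-1,1,0)$  & $\ov{35}$ & $(-1,0,1)$  & $25$      & $(0,-1,1)$  & $23$\\
$(-1,-1,0)$ & $\ov{12}$ & $(-1,0,-1)$ & $\ov{23}$ & $(0,-1,-1)$ & $24$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:labels}
Let $u,u'\in U$.
\begin{enumerate}
\item If $\ip u{u'}=1$, then $\lambda(u)$ and $\lambda(u')$ have exactly one common
element.
\item If $\lambda(u)=\lambda(u')$ and $\varepsilon(u)=\varepsilon(u')$, then $u'=\pm u$.
\end{enumerate}
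\end{lemma}

\begin{proof}
Vertices with inner product $1$ lie on a common triangular face. There is one such face in
each orthant, and the pairs on these faces are
\[
\begin{array}{c@{\;:\;}l@{\qquad}c@{\;:\;}l}
 {+}{+}{+} & 12,\,13,\,15 & {+}{+}{-} & 12,\,14,\,13\\
 {+}{-}{+} & 34,\,13,\,23 & {+}{-}{-} & 34,\,14,\,24\\
 {-}{+}{+} & 35,\,25,\,15 & {-}{+}{-} & 35,\,23,\,13\\
 {-}{-}{+} & 12,\,25,\,23 & {-}{-}{-} & 12,\,23,\,24.
\end{array}
\]
In each case the three pairs are distinct and have a common element. This proves (1). The
only repeated label is $\ov{12}$, at $\pm(1,1,0)$, which proves (2).
\end{proof}

The \emph{base configuration} $\mathcal B$ consists of three families.
\begin{itemize}
\item \emph{Roots.} These are the vectors of shape $(\pm6^2,0^{17})$, except for the 128
whose tail is $(\pm6,0,0)$ or $(0,\pm6,0)$. There are $684-128=556$ of them.
\item \emph{Octad vectors.} These are the vectors $(y;0)$, where $y$ is $\pm3$ on an octad
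and zero elsewhere, with an odd number of negative entries. There are $30\cdot128=3840$ of
them.
\item \emph{Layers.} The layer at $u\in U$ consists of the vectors $(y;3u)$, where $y$ is
$\pm3$ on a hexad of type $\lambda(u)$ and zero elsewhere, and the number of negative
entries of $y$ is congruent to $\varepsilon(u)+1$ modulo $2$. The twelve layers contain
$12\cdot16\cdot32=6144$ vectors.
\end{itemize}
The 4320 vectors with tail zero form the odd 16-dimensional configuration of
\cite{CohnLi}.

\begin{proposition}\label{prop:base}
The $10540$ vectors of $\mathcal B$ form an admissible list.
\end{proposition}

\begin{proof}
All squared norms are $72$. Distinct roots have inner product at most $36$, and so do a
root and any vector whose entries have absolute value at most $3$.

Distinct octad vectors with the same support differ in at least two signs, so their inner
product is at most $9(8-4)=36$. Distinct octads meet in at most four points. An octad and
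a hexad also meet in at most four points, because their sum has weight $6$ or $10$. This
settles all pairs that include an octad vector.

Now let $(y;3u)$ and $(y';3u')$ be distinct layer vectors, supported in $\Omega$ on the
hexads $H$ and $H'$. We must show that $\ip y{y'}\le36-9\ip u{u'}$.

If $u=u'$, then either $H=H'$ and at least two signs differ, or $H+H'$ is an octad and
$|H\cap H'|=2$. In both cases $\ip y{y'}\le18$.

If $\ip u{u'}=1$, then $\pi(H+H')$ is a pair by Lemma~\ref{lem:labels}(1). Hence
$|H+H'|\ge6$, so $|H\cap H'|\le3$ and $\ip y{y'}\le27$.

If $\ip u{u'}\in\{0,-1\}$ and $H\ne H'$, then $|H+H'|\ge4$ gives $|H\cap H'|\le4$. If
instead $H=H'$, then $\varepsilon(u)\ne\varepsilon(u')$ by Lemma~\ref{lem:labels}(2), and
at least one sign differs. In both cases $\ip y{y'}\le36$.

Finally, if $u'=-u$, the trivial bound $\ip y{y'}\le54$ suffices.
\end{proof}

\section{Lifting the codes to fourteen clusters}

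Fix the following constants, in which the decimals are exact:
\[
  p=1.585,\qquad q=1.657,\qquad r=1.725,\qquad s=0.105,\qquad h=\sqrt{24-s^2}.
\]
We have $h<4.898$, and therefore
\begin{equation}\label{eq:side}
  hr-sp<8.283,\qquad hq+sp<8.283 .
\end{equation}
We also have
\begin{equation}\label{eq:norms}
  r^2+2p^2=8.000075,\qquad 2q^2+p^2=8.003523,\qquad p<3-\sqrt2 .
\end{equation}

Each row of Table~\ref{tab:clusters} gives a set $A$ and a tail $w$. The corresponding
\emph{cluster} consists of the 128 vectors
\[
  \Bigl(\bigl((-1)^{c_i}m_i\bigr)_{i\in\Omega}\,;\,w\Bigr),\qquad c\in N_A,
\]
where the magnitudes $m_i$ are as follows.
\begin{itemize}
\item In the \emph{triangle clusters} $T_1,\dots,T_8$, every $m_i$ equals $2$.
\item In the \emph{side clusters} $S_1,\dots,S_4$, every $m_i$ equals $\sqrt3$.
\item In the \emph{polar clusters} $Z_\pm$, we put $m_i=\sqrt2$ for $i\in P_\pm$ and
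$m_i=2$ otherwise.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The fourteen clusters. For a triangle or polar cluster, the last column gives the
labels of all $u\in U$ with $\ip uw>0$. For a side cluster, it gives the labels of all
$u\in U$ with $\ip uw>s$.}
\label{tab:clusters}
\begin{tabular}{@{}cccl@{}}
\toprule
Cluster & $A$ & $w$ & Labels of the near vertices\\
\midrule
$T_1$ & $\{2\}$       & $(r,p,p)$    & $\ov{12},\ 34,\ 13,\ 14,\ 15$\\
$T_2$ & $\{2,3\}$     & $(p,r,-p)$   & $\ov{12},\ \ov{35},\ 15,\ \ov{13},\ 14$\\
$T_3$ & $\{1\}$       & $(-p,-r,p)$  & $\ov{12},\ 34,\ 23,\ 24,\ 25$\\
$T_4$ & $\{1,3\}$     & $(-r,-p,-p)$ & $\ov{12},\ \ov{35},\ 25,\ \ov{23},\ 24$\\
$T_5$ & $\{5\}$       & $(q,-q,p)$   & $34,\ 13,\ 14,\ 23,\ 24$\\
$T_6$ & $\varnothing$ & $(q,-q,-p)$  & $34,\ 13,\ 14,\ 23,\ 24$\\
$T_7$ & $\{3\}$       & $(-q,q,p)$   & $\ov{35},\ 25,\ \ov{23},\ 15,\ \ov{13}$\\
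$T_8$ & $\{3,4\}$     & $(-q,q,-p)$  & $\ov{35},\ 25,\ \ov{23},\ 15,\ \ov{13}$\\
\midrule
$S_1$ & $\{2,5\}$     & $(h,0,-s)$   & $\ov{12},\ 34,\ 13,\ 14$\\
$S_2$ & $\{1,5\}$     & $(0,h,s)$    & $\ov{12},\ \ov{35},\ 15,\ \ov{13}$\\
$S_3$ & $\{1,5\}$     & $(0,-h,-s)$  & $\ov{12},\ 34,\ 23,\ 24$\\
$S_4$ & $\{2,5\}$     & $(-h,0,s)$   & $\ov{12},\ \ov{35},\ 25,\ \ov{23}$\\
\midrule
$Z_+$ & $\{4\}$       & $(0,0,4)$    & $13,\ 25,\ 15,\ 23$\\
$Z_-$ & $\{3,5\}$     & $(0,0,-4)$   & $14,\ \ov{23},\ \ov{13},\ 24$\\
\bottomrule
\end{tabular}
\end{table}

The squared norms are $48+24=72$ in the side clusters and $56+16=72$ in the polar
clusters. By \eqref{eq:norms}, they exceed $64+8=72$ in the triangle clusters.

We say that $u\in U$ is \emph{near} a triangle or polar cluster if $\ip uw>0$, and near a
side cluster if $\ip uw>s$. The labels of the near vertices are read off from
Table~\ref{tab:labels}, using $0<p<q<r$, and are listed in Table~\ref{tab:clusters}. In
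every row, $A$ has odd intersection with the barred pairs and even intersection with the
others. That is,
\begin{equation}\label{eq:near}
  |A\cap\lambda(u)|\equiv\varepsilon(u)\pmod2\qquad\text{for every near vertex }u.
\end{equation}
This is the property for which the labelling was chosen.

\begin{lemma}\label{lem:base-cluster}
A cluster vector and a vector of $\mathcal B$ have inner product at most $36$.
\end{lemma}

\begin{proof}
Let $(x;w)$ be the cluster vector given by $c\in N_A$, and put $\mu=\max_i m_i\le2$.

A root has both nonzero entries in the head, or both in the tail, or one in the head and
one in the last tail coordinate. The inner product is then at most $24$, at most
$6(h+s)<31$, or at most $6\mu+6|w_3|\le36$, respectively.

Next let $y$ be the head of an octad vector, or of a vector in the layer at a near vertex
$u$, and let $B$ be its support. We claim that
\begin{equation}\label{eq:parity}
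  \ip xy\le3\mu\,(|B|-2).
\end{equation}
For an octad, $|c\cap B|$ is even. For a hexad, $|c\cap B|\equiv\varepsilon(u)$ by
Proposition~\ref{prop:codes}(3) and \eqref{eq:near}. In both cases the number of negative
entries of $y$ has the opposite parity. Hence $x$ and $y$ have opposite signs somewhere on
$B$, and
\[
  \ip xy\le3\Bigl(\sum_{i\in B}m_i-2\min_{i\in B}m_i\Bigr).
\]
This gives \eqref{eq:parity} provided that the minimum is attained at least twice, which
is clear for triangle and side clusters. For $Z_\pm$ it is enough that $|B\cap P_\pm|$ be
even. This holds for octads because $R_2=R_1^\perp$. It holds for the hexads in question
by Lemma~\ref{lem:pi} and \eqref{eq:planes}, because the pairs listed for $Z_+$ lie in
$1235$ and those listed for $Z_-$ lie in $1234$. The claim follows.

By \eqref{eq:parity}, the inner product with an octad vector is at most $36$. The inner
product with a vector in a near layer is at most $12\mu+3\ip uw$. For triangle, side and
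polar clusters this is at most
\[
  24+6r<35,\qquad 12\sqrt3+3(h+s)<35.8,\qquad 24+12=36,
\]
respectively. For any other layer we use the trivial bound $18\mu+3\ip uw$. It is at most
$36$ for triangle and polar clusters, and at most $18\sqrt3+3s<32$ for side clusters.
\end{proof}

\begin{proposition}\label{prop:clusters}
The $1792$ cluster vectors form an admissible list.
\end{proposition}

\begin{proof}
The norms were checked above. Take two members $v=(x;w)$ and $v'=(x';w')$ of the list,
with words $c,c'$ and magnitudes $m_i,m_i'$, and put $d=c+c'$. Then
\begin{equation}\label{eq:product}
  \ip v{v'}=\sum_{i\in\Omega}m_im_i'-2\sum_{i\in d}m_im_i'+\ip w{w'} .
\end{equation}

\emph{Vectors in the same cluster.} Here $|d|\ge6$ by Proposition~\ref{prop:codes}(1). In
a triangle cluster, \eqref{eq:product} is at most $16+|w|^2<25$. In a side cluster it is
at most $12+24=36$. In $Z_\pm$, inequality \eqref{eq:half} shows that at least half of $d$
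lies outside $P_\pm$. Thus $\sum_{i\in d}m_i^2\ge3|d|\ge18$, and \eqref{eq:product} is at
most $56-36+16=36$.

\emph{Different clusters with the same set $A$.} These are $S_1,S_4$ and $S_2,S_3$. In
both cases $w'=-w$, so $\ip v{v'}\le48-24=24$.

In all remaining cases the sets $A$ differ, so $|d|\ge4$ by
Proposition~\ref{prop:codes}(2).

\emph{Two side clusters.} We have $\ip v{v'}\le24+s^2<25$.

\emph{Two triangle clusters.} The tails lie in different orthants, and their entries have
absolute values between $p$ and $r$. Hence
\[
  \ip v{v'}\le32+2r^2-p^2<35.5 .
\]

\emph{A side cluster $S_j$ and a triangle cluster $T_l$.} If $l=j$, then
$\ip w{w'}=hr-sp$. If $l\ne j$, then $\ip w{w'}\le hq+sp$. By \eqref{eq:side},
\[
  \ip v{v'}<16\sqrt3+8.283<27.713+8.283<36 .
\]

\emph{The two polar clusters.} Here $\sum_i m_im_i'\le56$ by the Cauchy--Schwarz
inequality, and every $m_im_i'$ is at least $2$. Hence $\ip v{v'}\le56-16-16=24$.

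\emph{A polar cluster and a side cluster.} Let $v$ be the polar vector. Since
$\sum_i m_i=24+4\sqrt2$ and $\sum_{i\in d}m_i\ge4\sqrt2$, we get
\[
  \ip v{v'}\le\sqrt3\,(24-4\sqrt2)+4s<33 .
\]

\emph{A polar cluster and a triangle cluster.} Let $v\in Z_\pm$ and $P=P_\pm$. We have
$\ip w{w'}=4p$ or $-4p$. In the second case, the preceding estimate for the heads gives
$\ip v{v'}\le2(24-4\sqrt2)-4p<31$.

Suppose that $\ip w{w'}=4p$. We claim that $|d\cap P|$ is odd. The set $\{4\}$ of $Z_+$
has even intersection with $1235$, while the sets $\{2\},\{1\},\{5\},\{3\}$ of
$T_1,T_3,T_5,T_7$ have odd intersection with it. The set $\{3,5\}$ of $Z_-$ has odd
intersection with $1234$, while the sets $\{2,3\},\{1,3\},\varnothing,\{3,4\}$ of
$T_2,T_4,T_6,T_8$ have even intersection with it. The claim now follows from
Proposition~\ref{prop:codes}(3) and \eqref{eq:planes}.

If $|d\cap P|=1$, then $|d\setminus P|\ge3$ because $|d|\ge4$. If $|d\cap P|=3$, the same
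conclusion follows from \eqref{eq:half}. Thus $\sum_{i\in d}m_i\ge6+\sqrt2$, and
\[
  \ip v{v'}\le2\bigl(24+4\sqrt2-2(6+\sqrt2)\bigr)+4p=24+4(\sqrt2+p)<36
\]
by \eqref{eq:norms}.
\end{proof}

\section{Consequence for the kissing number}

By Proposition~\ref{prop:base}, Lemma~\ref{lem:base-cluster} and
Proposition~\ref{prop:clusters}, the base configuration and the fourteen clusters together
form an admissible list. Divide each member by its length. Any two of the resulting unit
vectors have inner product at most $36/72=1/2$, and in particular they are distinct. Hence
\[
  k(19)\ge10540+1792=12332,
\]
and the proof of Theorem~\ref{thm:main} is complete.

\section{Why the base configuration has to change}

\subsection{The punctured Golay code}
Ho \cite{Ho} obtains his code from an independent set in a quotient graph isomorphic to
the Clebsch graph. The same graph also occurs as a subgraph of his graph of forbidden
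differences, and this shows that his code is optimal.

\begin{proposition}\label{prop:limit}
A subset of a 5-punctured extended binary Golay code with pairwise distances at least $5$
has at most $1280$ words.
\end{proposition}

\begin{proof}
All such punctured codes are equivalent, since $M_{24}$ is 5-transitive. We use the model
$D$ of \cite[\S2]{Ho}, which has 4096 words. By \cite[Table 1]{Ho}, it contains
\begin{gather*}
  g_1=\{1,4,7,9\},\qquad g_2=\{1,5,6,18\},\qquad g_3=\{4,5,17,19\},\\
  g_4=\{6,7,12,17\},\qquad g_5=\{9,12,18,19\}.
\end{gather*}
Any two of these words share exactly one coordinate, and every coordinate that occurs does
so exactly twice. Their only nontrivial linear relation is therefore
$g_1+\dots+g_5=0$. Their span $L$ consists of $0$, the five words $g_i$ and the ten words
$g_i+g_j$.

Consider a nonempty subset of a coset of $L$ with pairwise distances at least $5$. After
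translation, it lies in $L$ and contains $0$. Its other words then have the form
$g_i+g_j$. Two such words with disjoint index pairs differ by the fifth generator, so the
index pairs that occur must intersect pairwise. There are at most four such pairs in a
5-element set. Thus each of the 256 cosets of $L$ in $D$ contributes at most five words.
\end{proof}

Consequently, adjoining the sign vectors of a subcode of $D$ to the 10668 points of Cohn
and Li cannot give more than 11948 points.

\subsection{The deleted roots}
The proof of Proposition~\ref{prop:base} applies unchanged to all 684 vectors of shape
$(\pm6^2,0^{17})$. The 128 vectors that we deleted conflict only with the side clusters,
with which they have inner products as large as $6\sqrt3+6h>39$.

The analogous 64 roots with tail $(0,0,\pm6)$ can be kept because the polar clusters have
shorter tails. This in turn requires the third tail coordinate of each triangle cluster to
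have absolute value at most $3-\sqrt2$. A tail of squared length at least $8$ pointing at
the centre of a triangular face has coordinates of absolute value at least
$\sqrt{8/3}>3-\sqrt2$. The tails of the triangle clusters must therefore leave the centres
of their faces, and so \eqref{eq:near} is needed at five vertices for each of them instead
of three.

A configuration containing fourteen clusters and all 684 roots would have 12460 points. It
cannot be obtained by imposing the same bound along all three axes, since
$3(3-\sqrt2)^2<8$. We do not know whether it can be obtained in another way.

\begin{thebibliography}{9}

\bibitem{CohnTable}
H.~Cohn, \emph{Table of kissing number bounds},
\url{https://hdl.handle.net/1721.1/153312}.

\bibitem{CJKT}
H.~Cohn, Y.~Jiao, A.~Kumar, and S.~Torquato, \emph{Rigidity of spherical codes},
Geom. Topol. \textbf{15} (2011), 2235--2273.

\bibitem{CohnLi}
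H.~Cohn and A.~Li, \emph{Improved kissing numbers in seventeen through twenty-one
dimensions}, arXiv:2411.04916.

\bibitem{ConwaySloane}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed.,
Springer, New York, 1999.

\bibitem{Ho}
B.~S. Ho, \emph{A new lower bound for the kissing number in 19 dimensions},
arXiv:2603.10425.

\bibitem{Leech}
J.~Leech, \emph{Notes on sphere packings}, Canad. J. Math. \textbf{19} (1967), 251--267.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes},
North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
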